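\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newenvironment{proofof}[1]{\medskip\noindent{\it Proof of~#1.}\rm}{\hfill$\Box$\medskip}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Universal inequalities and the first two eigenvalues]{On the reduction of universal inequalities to the first two eigenvalues, with applications to quantum graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that universal inequalities for the whole spectrum of a Schr\"odinger operator are governed by the first two Dirichlet eigenvalues of subdomains. This holds on quantum graphs, on Riemannian manifolds, and for general diffusion operators. If every subdomain satisfies $\lambda_2\le K\lambda_1$, then an inequality of Yang type holds for every bounded potential, with an absolute multiple of $K$ as its constant. For consecutive eigenvalues there is an exact statement: a spectral gap that is sufficiently wide, compared with the spectrum beneath it, is contained in the fundamental gap of a subdomain. Hence $\lambda_{k+1}\le K\lambda_k$ for all $k$ once $K$ exceeds an absolute constant, which is the analogue of the Payne--P\'olya--Weinberger conjecture for these spaces. On a quantum graph, the best constant valid for all edge lengths is comparable to the reciprocal of the edge expansion. In particular, the inequality conjectured by Demirel and Harrell holds on every finite graph with an external edge, including the graphs excluded from their conjecture.
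\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the range of validity of the universal eigenvalue inequalities, first on quantum graphs and then on much more general spaces. A quantum graph will be a connected, locally finite metric graph $\Gamma$, possibly with half-lines among its edges, together with an operator $H=-d^2/dx^2+V$. Dirichlet conditions are imposed at a set of vertices of degree one, the \emph{Dirichlet ends}. All other vertices carry Kirchhoff conditions, and those of degree one among them are called \emph{Neumann ends}. Kirchhoff vertices of degree two are suppressed, $V$ is real and bounded, and we take the Friedrichs realization of $H$.

The theory of universal inequalities began with Payne, P\'olya, and Weinberger \cite{PPW}, whose argument gives $\lambda_{k+1}/\lambda_k\le 1+4/d$ for the Dirichlet Laplacian on a domain in $\R^d$. They conjectured that the largest of these ratios is the first ratio of the ball. Ashbaugh and Benguria \cite{AB} proved this for $k=1$. The planar case for all $k$ is a recent theorem of Huang, Song, Zhou, and Zou \cite{HSZZ}. A second line of work, due to Yang \cite{Yang} and to Harrell and Stubbe \cite{HS}, concerns the quadratic inequality
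\begin{equation}\label{Yang}
\sum_j (z-E_j)_+^2\le Y\sum_j (z-E_j)_+\,\|\nabla\phi_j\|^2 ,
\end{equation}
where $E_j$ and $\phi_j$ are the eigenvalues and normalized eigenfunctions of $H$, and $z\le\inf\sigma_{\rm ess}(H)$. In $\R^d$ it holds with $Y=4/d$ for every potential. It implies bounds on eigenvalue ratios and the monotonicity of Riesz means.

The usual proofs commute $H$ with coordinate functions, and so they depend on the availability of good coordinates. Demirel and Harrell \cite{DH} constructed such functions on metric trees with Dirichlet ends and obtained \eqref{Yang} with $Y=4$. They also showed, by means of ``balloon'' graphs, that cycles can make $E_2/E_1$ arbitrarily large. They asked for which graphs the classical inequalities survive, and whether the validity of \eqref{Yang} with some constant can be read off from the way a graph is connected. They conjectured that \eqref{Yang} holds unless the graph contains either a piece that a single point separates from all external edges, or a Wheatstone bridge attached by two edges. More recently, Harrell, Kennedy, and Ramos \cite{HKR} proved the sharp bound $E_2/E_1\le4$ for trees with Dirichlet ends. For other compact graphs they bounded eigenvalue ratios in terms of the indices and the numbers of cycles and Neumann ends.

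We shall see that coordinates are not needed. Given a space $X$, let $K(X)$ be the best constant in
\begin{equation}\label{K}
\lambda_2(\Omega)\le K\lambda_1(\Omega),\qquad \Omega\subset X,
\end{equation}
where $\lambda_j(\Omega)$ are the Dirichlet eigenvalues without potential. Theorem \ref{transfer} states that \eqref{Yang} holds for all potentials with $Y=3000K(X)$. No assumption is made on curvature, dimension, volume growth, or smoothness. For consecutive eigenvalues the reduction can be made without any loss. By Theorem \ref{exact}, there is an absolute constant $C_0$ such that any gap with $E_{k+1}-E_1\ge C_0(E_k-E_1)$ is contained in the fundamental gap of some subdomain:
\begin{equation}\label{inclusion}
E_1(\Omega)\le E_k<E_{k+1}\le E_2(\Omega).
\end{equation}
Thus the principle behind the conjecture of \cite{PPW}, that the first ratio is the largest, is true in every space with $K(X)\ge C_0$. Our value of $C_0$ is very large, and the theorem does not settle the Euclidean conjecture. It does apply to the class of graphs with a prescribed, large number of cycles.

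For graphs we determine $K$ up to an absolute factor. If $W$ is a finite nonempty set of Kirchhoff vertices, let $e(W)$ be the number of edges with at least one endpoint in $W$. Let $p(W)$ be the number of edges with exactly one endpoint in $W$, half-lines and edges to Dirichlet ends included. Put
\begin{equation}\label{m}
m(\Gamma):=\sup_W\frac{e(W)}{p(W)}\in[1,\infty],
\end{equation}
with $m(\Gamma)=1$ if there is no Kirchhoff vertex. This is the reciprocal of an edge expansion, and it does not involve the lengths. Theorem \ref{graph} shows that the best constant in \eqref{K} valid for all lengths is comparable to $m(\Gamma)$, and hence answers the questions of \cite{DH}.

Some of our tools come from spectral graph theory. The use of the eigenfunctions as a map into Euclidean space, followed by radial projection, is due to Lee, Oveis Gharan, and Trevisan \cite{LOT}. The extraction of clusters from a spectral gap has been studied in \cite{OT,Kun}; the point of \eqref{inclusion} is that neither endpoint of the gap moves. The upper bound in Theorem \ref{graph} adapts the step-function argument of Kwok, Lau, Lee, Oveis Gharan, and Trevisan \cite{KLLOT}.

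Three examples will illustrate the role of $m(\Gamma)$.

\begin{example}\label{flower}
(Balloons held by several strings.) At one vertex attach $\beta$ loops of length $1$, $n$ edges of length $1/2$ with Neumann ends, and $p\ge1$ edges of length $1$ with Dirichlet ends. Let $V=0$. A Dirichlet condition at the central vertex raises the lowest eigenvalue to $\pi^2$, so $E_2\ge\pi^2$. The trial function that is linear on the $p$ strings and equals $1$ elsewhere gives $E_1\le p/(\beta+n/2+p/3)$. Therefore
\[
E_2/E_1\ge \pi^2(\beta+n/2+p/3)/p .
\]
The relevant quantity is the number of balloons per string.
\end{example}

\begin{example}
(Failure of the piecewise linear commutators.) Join each of two vertices $a,b$ to each of three vertices $t_1,t_2,t_3$, and join $a$ to $b$, all by edges of length $1$. Attach a half-line at each $t_i$. No point separates a piece of this graph from all the half-lines, and $p(W)\ge3$ for every $W$. So neither obstruction of \cite{DH} is present. However, a continuous edgewise linear function $G$ satisfying the Kirchhoff conditions has $4G(a)-G(b)=\sum_iG(t_i)=4G(b)-G(a)$, and is therefore constant on the edge $ab$. The method proposed in \cite{DH} cannot give \eqref{Yang} here. Our theorem applies, with $m(\Gamma)=10/3$.
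\end{example}

\begin{example}
(The number of cycles is not decisive.) Take any graph with degrees at most $D$, and attach an edge with a Dirichlet end to every vertex. Then $m(\Gamma)\le D+1$, however many cycles there are. By contrast, an $L\times L$ block of the square grid has $e(W)/p(W)=(L+1)/2$, so the grid has $m(\Gamma)=\infty$. The inequality proved in \cite{DH} for rectangular grids thus depends on their special edge lengths.
\end{example}

\section{Yang-type inequalities for diffusion operators and quantum graphs}

\subsection{A sum rule for general multipliers}

We first isolate the properties of the gradient that will be used. All functions are real.

\begin{definition}
A \emph{diffusion space} is a $\sigma$-finite measure space $(X,\mu)$ with a closed linear operator $\nabla:\F\to L^2(X;\mathfrak H)$, where $\F$ is dense in $L^2(X)$ and $\mathfrak H$ is a separable Hilbert space, satisfying the chain rule: if $u\in\F^N$, and $F\in C^1(\R^N)$ has bounded gradient and $F(0)=0$, then $F(u)\in\F$ and $\nabla F(u)=\sum_j\partial_jF(u)\nabla u_j$.
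\end{definition}

Quantum graphs are examples. So are weighted Riemannian manifolds with Dirichlet or Neumann conditions, sub-Laplacians, and uniformly elliptic divergence-form operators with measurable coefficients. For $V\in L^\infty(X)$, let $H$ be the operator of the closed form
\[
q[u,v]:=\int(\nabla u\cdot\nabla v+Vuv)\,d\mu,\qquad q[u]:=q[u,u].
\]
For measurable $\Omega\subset X$, let $\F(\Omega)$ consist of the elements of $\F$ that vanish a.e.\ off $\Omega$. We write $E_j(\Omega)$ for the min-max values of $q$ on $\F(\Omega)$, and $\lambda_j(\Omega)$ for these values when $V=0$. We define $K(X)$ as the least $K\ge1$ such that \eqref{K} holds for all $\Omega$ of finite measure. After discarding the part of $\Omega$ on which all of $\F(\Omega)$ vanishes, $\Omega$ is itself a diffusion space, and $K(\Omega)\le K(X)$.

The usual approximation arguments for Sobolev functions use only the chain rule and closedness, and give the following facts. If $u\in\F$, then $u_+\in\F$, $\nabla u_+=\one_{\{u>0\}}\nabla u$, and $\nabla u=0$ a.e.\ on each level set of $u$. In particular, functions whose product vanishes are $q$-orthogonal. If $u\in\F^N$, then $|u|\in\F$ and $|\nabla|u||\le|\nabla u|$. Finally, if $G\in\F\cap L^\infty$, $v\in\F$, and $v\nabla G\in L^2$, then $Gv$ and $G^2v$ belong to $\F$, and
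\begin{equation}\label{IMS}
q[Gv]=q[v,G^2v]+\|v\nabla G\|^2 .
\end{equation}

Our starting point is a form of the sum rules of \cite{HS} in which no second derivative of $G$ occurs.

\begin{lemma}\label{sumrule}
Let $f\ge0$ be nonincreasing and $1$-Lipschitz, and suppose that $f(H)$ has finite rank. Let $B(x,y)$ be its kernel. If $G\in\F\cap L^\infty$, then
\begin{equation}\label{comm}
\iint B(x,y)^2\,(G(x)-G(y))^2\,d\mu\,d\mu\le2\int|\nabla G|^2\,B(x,x)\,d\mu .
\end{equation}
\end{lemma}

\begin{proof}
Write $B(x,y)=\sum_ik_i\phi_i(x)\phi_i(y)$ with $k_i=f(E_i)>0$, and let $P$ project onto the span of these $\phi_i$. Put $G_{ij}=\langle G\phi_i,\phi_j\rangle$ and $r_i=(1-P)G\phi_i$. The left side of \eqref{comm} is the squared Hilbert--Schmidt norm of $[G,f(H)]$, that is,
\[
\sum_{i,j}(k_i-k_j)^2G_{ij}^2+2\sum_ik_i^2\|r_i\|^2 .
\]
We may assume that the right side is finite. By \eqref{IMS} it equals
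\[
2\sum_ik_i\big(q[G\phi_i]-E_i\|G\phi_i\|^2\big)
=\sum_{i,j}(k_i-k_j)(E_j-E_i)G_{ij}^2+2\sum_ik_i\big(q[r_i]-E_i\|r_i\|^2\big).
\]
The assumptions on $f$ give $(k_i-k_j)^2\le(k_i-k_j)(E_j-E_i)$. They also give $E-E_i\ge k_i$ whenever $f(E)=0$, which applies on the spectral support of $r_i$.
\end{proof}

\subsection{From the first two eigenvalues to the quadratic inequality}

\begin{theorem}\label{transfer}
Let $X$ be a diffusion space with $K(X)<\infty$. For every $V\in L^\infty(X)$ and every real $z\le\inf\sigma_{\rm ess}(H)$, inequality \eqref{Yang} holds with $Y=3000\,K(X)$.
\end{theorem}

\begin{remark}\label{converse}
The theorem applies to every subdomain of $X$. Taking $V=0$ and $z=E_2$ in \eqref{Yang} gives $E_2\le(1+Y)E_1$. So the linear dependence on $K(X)$ cannot be improved.
\end{remark}

\begin{proofof}{Theorem \ref{transfer}}
By monotone convergence we may assume $z<\inf\sigma_{\rm ess}(H)$. Let $U$ be the vector with components $(z-E_j)^{1/2}\phi_j$ for $E_j<z$, and put
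\[
\rho=|U|^2,\qquad B(x,y)=U(x)\cdot U(y),\qquad T=\int|\nabla U|^2 .
\]
Then $B$ is the kernel of $(z-H)_+$, and \eqref{Yang} says that $\iint B^2\le YT$. We consider only points where $\rho>0$. We shall estimate separately the pairs of points at which $U$ takes dissimilar values and those at which it takes similar values.

\smallskip\noindent
\textit{First step: distant pairs.} For $t>0$ let $\Psi_t=\sqrt2\,e^{-t\rho}U$. Then
\[
\int_0^\infty\Psi_t(x)\cdot\Psi_t(y)\,dt=\frac{2B(x,y)}{\rho(x)+\rho(y)}=:c(x,y).
\]
Since $c(x,x)=1$, the function $\delta:=(1-c)^{1/2}$ satisfies $2\delta(x,y)^2=\int_0^\infty|\Psi_t(x)-\Psi_t(y)|^2dt$. In particular it obeys the triangle inequality. Moreover,
\[
\int_0^\infty|\nabla\Psi_t|^2dt=\int_0^\infty2e^{-2t\rho}\big(|\nabla U|^2+(t^2\rho-t)|\nabla\rho|^2\big)dt=\frac{|\nabla U|^2}{\rho}.
\]
Apply Lemma \ref{sumrule} to each component of $\Psi_t$, sum, and integrate over $t$. The result is
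\begin{equation}\label{far}
\iint B^2\delta^2\le T .
\end{equation}

\smallskip\noindent
\textit{Second step: a local inequality.} For $i=1,2,4$ let
\[
\Omega_i(x)=\{y:\delta(x,y)<i/10\},\qquad M_i(x)=\int_{\Omega_i(x)}\rho .
\]
We use two consequences of the definition of $\delta$:
\begin{align}
\delta(y,y')<\tfrac25&\ \Longrightarrow\ B(y,y')\ge\tfrac{21}{25}\sqrt{\rho(y)\rho(y')},\label{near1}\\
\delta(x,y)<\tfrac15&\ \Longrightarrow\ \tfrac9{16}\rho(x)\le\rho(y)\le\tfrac{16}9\rho(x).\label{near2}
\end{align}
For \eqref{near2}, note that $s=|U(y)|/|U(x)|$ satisfies $2s/(1+s^2)\ge c(x,y)>24/25$.

Fix $x$ with $M_1(x)>0$, and put $\Omega=\Omega_2(x)$. This set has finite measure by \eqref{near2}. For $G\in\F(\Omega)$, Lemma \ref{sumrule} and \eqref{near1} give
\[
\big(\tfrac{21}{25}\big)^2\iint_{\Omega\times\Omega}\rho(y)\rho(y')(G(y)-G(y'))^2\le2\int|\nabla G|^2\rho ,
\]
first for bounded $G$, and then in general by truncation. If $\int G\rho=0$, the double integral equals $2M_2(x)\int G^2\rho$. By \eqref{near2} and the min-max principle,
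\begin{equation}\label{l2}
\lambda_2(\Omega)\ge\big(\tfrac{21}{25}\big)^2\big(\tfrac9{16}\big)^2M_2(x)\ge\tfrac15M_2(x).
\end{equation}

To bound $\lambda_1(\Omega)$, use the trial function $g=(c(x,\cdot)-\frac{24}{25})_+\in\F(\Omega)$. For fixed $u\ne0$, the function $c=2u\cdot v/(|u|^2+|v|^2)$ of $v$ has gradient $2(u-cv)/(|u|^2+|v|^2)$, whose length is at most $\sqrt{1-c^2}/|v|$. Hence $|\nabla g|^2\le\frac2{25}|\nabla U|^2/\rho$ on $\Omega$. Also $g\ge3/100$ on $\Omega_1(x)$. Using \eqref{near2} in both integrals, we find
\begin{equation}\label{l1}
\lambda_1(\Omega)\le\frac2{25}\Big(\frac{100}3\Big)^2\Big(\frac{16}9\Big)^2\frac{1}{M_1(x)}\int_\Omega|\nabla U|^2\le\frac{281}{M_1(x)}\int_\Omega|\nabla U|^2 .
\end{equation}
The hypothesis \eqref{K} now yields
\begin{equation}\label{local}
M_1(x)M_2(x)\le1405\,K(X)\int_{\Omega_2(x)}|\nabla U|^2 .
\end{equation}

\smallskip\noindent
\textit{Third step: summation.} By \eqref{far} and $B(x,y)^2\le\rho(x)\rho(y)$,
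\[
\iint B^2\le100\,T+\int\rho\,M_1 .
\]
Call $x$ \emph{good} if $M_1(x)>0$ and $M_4(x)\le2M_2(x)$. If $x$ is not good, then $M_1(x)\le M_4(x)-M_2(x)$. For $y\in\Omega_4(x)\setminus\Omega_2(x)$, inequality \eqref{near1} gives $\rho(x)\rho(y)\le36B(x,y)^2\delta(x,y)^2$. So, by \eqref{far}, the points that are not good contribute at most $36\,T$ to $\int\rho M_1$.

If $x$ is good and $x\in\Omega_2(y)$, then $\Omega_2(y)\subset\Omega_4(x)$, and thus $M_2(y)\le2M_2(x)$. By \eqref{local} and Fubini's theorem, the good points contribute at most
\[
1405\,K(X)\int|\nabla U(y)|^2\int_{\Omega_2(y)\cap\{\rm good\}}\frac{\rho(x)}{M_2(x)}\,d\mu(x)\,d\mu(y)\le2810\,K(X)\,T .
\]
Since $K(X)\ge1$, the three contributions add up to at most $3000K(X)T$.
\end{proofof}

When $V=0$ we have $\|\nabla\phi_j\|^2=E_j$, and the usual consequences follow as in \cite{HS,DH}. With $R_2(z)=\sum_j(z-E_j)_+^2$, inequality \eqref{Yang} reads $zR_2'\ge2(1+1/Y)R_2$. Thus $R_2(z)/z^{2+2/Y}$ is nondecreasing. Taking $z=E_{k+1}$ gives $E_{k+1}\le(1+Y)E_k$.

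Unlike a commutator identity, the condition \eqref{K} is stable under rough perturbations.

\begin{corollary}
Let $X$ be $\R^d$, or any complete simply connected $d$-dimensional manifold of nonpositive sectional curvature. Let $A$ be a measurable field of symmetric endomorphisms with $0<\theta\le A\le\Theta$. Then $H=-\operatorname{div}A\nabla+V$ satisfies \eqref{Yang} on $X$ and on every Dirichlet subdomain, with $Y=3000(1+4/d)\Theta/\theta$ and with $A^{1/2}\nabla\phi_j$ in place of $\nabla\phi_j$.
\end{corollary}

\begin{proof}
By the min-max principle it suffices to show that $K(X)\le1+4/d$ when $A=1$. This is the argument of \cite{PPW} in normal coordinates. By exhaustion we may take $\Omega$ bounded. Let $u$ be a normalized ground state, let $y$ be the barycenter of $u^2d\mu$, and put $r=\operatorname{dist}(y,\cdot)$. The components of $\exp_y^{-1}$ are $1$-Lipschitz and have mean zero with respect to $u^2d\mu$. So \eqref{IMS} gives $(\lambda_2-\lambda_1)\|ru\|^2\le d$. Since $\Delta r^2\ge2d$, we also have $d\le-2\int ru\,\nabla r\cdot\nabla u\le2\|ru\|\lambda_1^{1/2}$. Hence $\lambda_2-\lambda_1\le4\lambda_1/d$.
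\end{proof}

\subsection{The dependence on the topology of the graph}

We return to quantum graphs and to the quantity \eqref{m}.

\begin{theorem}\label{graph}
For every choice of edge lengths,
\[
K(\Gamma)\le122\,m(\Gamma),
\]
and consequently \eqref{Yang} holds for all bounded $V$ with $Y=366000\,m(\Gamma)$. Conversely, the supremum of $K(\Gamma)$ over all lengths of the finite edges is at least $\frac{\pi^2}6m(\Gamma)$. If $\Gamma$ is compact and has a Dirichlet end, the same lower bound holds for the supremum of the ratio $E_2/E_1$ of $\Gamma$ itself, with $V=0$.
\end{theorem}

\begin{remark}
By Remark \ref{converse}, for such a compact graph the best $Y$ valid for all lengths and potentials lies between $m(\Gamma)/2$ and $366000\,m(\Gamma)$. The subdomains of an infinite graph satisfy \eqref{K} uniformly in the lengths if and only if the graph has positive edge expansion.
\end{remark}

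We need one counting fact. Suppose that $W$ spans a connected subgraph with $\beta$ independent cycles, that $W$ contains $n$ Neumann ends, and that $p=p(W)$. The number of edges with both endpoints in $W$ is $i=|W|-1+\beta$. Summing degrees gives $2i+p\ge3|W|-2n$. Hence
\begin{equation}\label{count}
e(W)=i+p\le3\beta+2n+2p-3 .
\end{equation}
Both $e$ and $p$ are additive over the connected components of $W$. So it suffices to take connected $W$ in \eqref{m}.

\begin{proofof}{Theorem \ref{graph}}
Write $m=m(\Gamma)$.

\smallskip\noindent
\textit{First step: the upper bound.} Let $m<\infty$, $0<\kappa^2<\lambda_2(\Omega)$, and $f\in\F(\Omega)$. We must show that $\kappa^2\|f\|^2\le122\,m\|f'\|^2$. We may assume that $f\ge0$. We may also assume that $f$ has compact support, by considering $(\min\{f,f_n\})_+$ for compactly supported $f_n\to f$ in $\F$.

For $t\ge0$ put $g_t=(\min\{f,t-f\})_+$ and $h_t=(f-t)_+$. These functions lie in $\F(\Omega)$, and their product vanishes. So for each $t$, at least one of the inequalities
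\begin{equation}\label{stiff}
\kappa\|g_t\|\le\|g_t'\|,\qquad \kappa\|h_t\|\le\|h_t'\|
\end{equation}
holds. Each holds on a closed set of $t$. The first holds at $t=0$, and the second holds for large $t$. Hence there is a $t$ at which both hold, and we fix it. Let $N(s)$ be the number of points at which $f=s$. By the coarea formula,
\begin{equation}\label{coarea}
\int_0^{t/2}sN(s)\,ds\le\int|g_t'|\,g_t\le\|f'\|^2/\kappa .
\end{equation}

Let $s>0$ be different from the values of $f$ at the vertices, and let $W$ be the set of vertices where $f>s$. Each edge with exactly one endpoint in $W$ contains a point where $f=s$, so $p(W)\le N(s)$. After removal of the vertices, the set $\{f>s\}$ is a disjoint union of open intervals. At most $e(W)-p(W)\le(m-1)N(s)$ of them have both endpoints in $W$. Each of the others has an endpoint where $f=s$, so there are at most $2N(s)$ of those. Every one of these intervals $I$ lies in $\Omega$ up to a null set, whence $(2\pi/|I|)^2\ge\lambda_2(\Omega)>\kappa^2$. It follows that
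\[
|\{f>s\}|\le4\pi mN(s)/\kappa .
\]
With \eqref{coarea} this gives
\[
\|\min\{f,t/2\}\|^2=\int_0^{t/2}2s\,|\{f>s\}|\,ds\le8\pi m\|f'\|^2/\kappa^2 .
\]
Since $f\le2\min\{f,t/2\}+h_t$, the second inequality in \eqref{stiff} yields
\[
\kappa\|f\|\le(2\sqrt{8\pi m}+1)\|f'\|\le\sqrt{122\,m}\,\|f'\| .
\]
The assertion about \eqref{Yang} now follows from Theorem \ref{transfer}.

\smallskip\noindent
\textit{Second step: the lower bound.} Let $W$ be connected, with $\beta,n,p$ as in \eqref{count}. If $p=0$, then $\Gamma$ is compact without Dirichlet ends, and $K(\Gamma)=\infty$. If $W$ is a single Neumann end, then $e(W)/p(W)=1$, while an interval shows that $K(\Gamma)\ge4$. So we assume that $p\ge1$ and that $W$ contains a vertex $v_0$ of degree at least three.

We shall imitate Example \ref{flower}. Choose a spanning tree of $W$. Give length $1/2$ to the $n$ edges at the Neumann ends. Call the remaining edges of the tree \emph{short}, and give them total length at most $\epsilon$. Give length $1$ to the other $\beta$ edges within $W$, and length $2$ to the finite edges leaving $W$. Let $\Omega$ consist of the edges within $W$ and the initial unit segments of the $p$ edges leaving it. The trial function of Example \ref{flower}, together with \eqref{count}, gives
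\[
\lambda_1(\Omega)\le\frac{p}{\beta+n/2+p/3}\le\frac{6\,p(W)}{e(W)} .
\]
Now let $u\in\F(\Omega)$ vanish at $v_0$. Then $u^2\le\epsilon\|u'\|^2$ on the short edges. Let $u_0$ agree with $u$ on the short edges and at the ends of the unit segments and unit edges. Extend it linearly on those segments and edges, and as a constant on the edges of length $1/2$. Then $\|u_0\|^2\le\epsilon|\Omega|\,\|u'\|^2$ and $\pi\|u-u_0\|\le\|(u-u_0)'\|\le\|u'\|$. Thus
\[
\lambda_2(\Omega)\ge\big(\pi^{-1}+\sqrt{\epsilon|\Omega|}\,\big)^{-2}\to\pi^2\qquad(\epsilon\to0),
\]
which proves the lower bound for $K(\Gamma)$.

\smallskip\noindent
\textit{Third step: compact graphs.} A single edge has $m=1$ and $E_2/E_1\in\{4,9\}$. Otherwise we can choose a connected $W$ that attains the supremum in \eqref{m} and contains a vertex of degree at least three. Every connected component of the Kirchhoff vertices outside $W$ is adjacent to a Dirichlet end. If one were not, adding it to $W$ would decrease $p(W)$ without decreasing $e(W)$. Give length $1$ to the edges leaving $W$, and count all edges that do not meet $W$ among the short ones. If $u(v_0)=0$, every point of a short edge, and the outer endpoint of every edge leaving $W$, is within distance $\epsilon$ of a zero of $u$. The estimates of the second step therefore apply with $\Omega=\Gamma$.
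\end{proofof}

\begin{corollary}
Let $\Gamma$ have finitely many edges, $\beta$ independent cycles, $n$ Neumann ends, and at least one Dirichlet end or half-line. Then \eqref{Yang} holds for all edge lengths and all bounded $V$, with $Y=366000\,(3\beta+2n+2)$.
\end{corollary}

\begin{proof}
Here $p(W)\ge1$ for all $W$, so \eqref{count} gives $m(\Gamma)\le3\beta+2n+2$.
\end{proof}

For graphs with finitely many edges this proves the inequality conjectured in \cite{DH}. It also shows that balloons and Wheatstone bridges need not be excluded.

\section{Exact bounds for consecutive eigenvalues}

In this section we show that for consecutive eigenvalues the numerical factor in Theorem \ref{transfer} can be removed altogether, provided that the gap is wide.

\begin{theorem}\label{exact}
There is an absolute constant $C_0$ with the following property. Let $H$ be a Schr\"odinger operator with bounded potential and compact resolvent on a diffusion space. Suppose that $E_k<E_{k+1}$ and
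\begin{equation}\label{wide}
E_{k+1}-E_1\ge C_0\,(E_k-E_1).
\end{equation}
Then there is a nonzero $u\in\F$, $u\ge0$, such that $q[u]\le E_k\|u\|^2$ and such that $\Omega=\{u>0\}$ satisfies $E_2(\Omega)\ge E_{k+1}$. In particular, \eqref{inclusion} holds.
\end{theorem}

\begin{remark}
We have chosen the constants for ease of verification, and the proof gives $C_0=10^{28}$. We do not know the best value.
\end{remark}

Subtracting a constant from $V$ and rescaling, we assume from now on that
\begin{equation}\label{norm}
E_1=0,\qquad a:=E_k\le10^{-24},\qquad b:=E_{k+1}=10^4 .
\end{equation}
In particular $q\ge0$. Let $P$ be the projection onto $\mathcal E=\operatorname{span}\{\phi_1,\dots,\phi_k\}$.

The plan is as follows. We first find a set $S$ that carries essentially one of the $k$ states. We then add a potential that lifts the other states and disturbs this one as little as possible. The Lagrange multiplier of this optimization problem tells us where to cut. Three lemmas prepare the argument.

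\begin{lemma}\label{cluster}
There are a measurable set $S$ and a unit vector $f_0\in\mathcal E$ such that, with $P'$ the projection onto $\mathcal E'=\mathcal E\cap f_0^\perp$,
\begin{equation}\label{S}
\|\one_{S^c}f_0\|^2\le a,\qquad\|\one_SP'\|\le\tfrac1{20}.
\end{equation}
\end{lemma}

\begin{proof}
Put $U=(\phi_1,\dots,\phi_k)$, $\rho=|U|^2$, and $\omega=U/|U|$ where $\rho>0$. Let $r_\epsilon=(\rho+\epsilon^2)^{1/2}$. Writing $(U,\epsilon)$ as $r_\epsilon$ times a unit vector, we see that
\[
\rho\,|\nabla(U/r_\epsilon)|^2\le|\nabla U|^2-|\nabla r_\epsilon|^2 .
\]
As $\epsilon\to0$, the integral of the right side tends to $\sum_{j\le k}q[\phi_j]-q[\,|U|\,]\le ka$. Apply Lemma \ref{sumrule} to the components of $U/r_\epsilon$, with $f(E)=\min\{b-a,(b-E)_+\}$, so that $f(H)=(b-a)P$. Fatou's lemma gives
\[
\iint\rho(x)\,(\omega(x)\cdot U(y))^2\,|\omega(x)-\omega(y)|^2\le\frac{2ka}{b-a}.
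\]
Since $\int\rho=k$, there is an $x$ with $\rho(x)>0$ for which the unit vector $f_0=\omega(x)\cdot U$ satisfies
\[
\int f_0(y)^2|\omega(x)-\omega(y)|^2\,d\mu(y)\le\frac{2a}{b-a}.
\]
Let $S=\{y:\rho(y)>0,\ |\omega(y)-\omega(x)|\le1/40\}$. Then $\|\one_{S^c}f_0\|^2\le3200a/(b-a)\le a$. A unit vector of $\mathcal E'$ has the form $v=\xi\cdot U$ with $|\xi|=1$ and $\xi\perp\omega(x)$. On $S$ we have $|v|\le|U|/40$ and $f_0\ge|U|/2$, so $|v|\le f_0/20$ there.
\end{proof}

Put $\sigma=\one_{S^c}-\one_S$.

\begin{lemma}\label{dual}
There are a potential $Q$ with $0\le Q\le100$, a number $\lambda\in[0,2a]$, and nonnegative $\varphi,w\in\F$ with $\|\varphi\|=1$, such that
\begin{gather}
H+Q\ge\sigma,\label{adm}\\
(H+Q)\varphi=\lambda\varphi,\qquad(H+Q)w=\sigma w,\label{eqs}\\
Q=0\ \text{ a.e.\ on }\{w<\varphi\},\qquad Q=100\ \text{ a.e.\ on }\{w>\varphi\}.\label{bang}
\end{gather}
\end{lemma}

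\begin{proof}
Let $\mathcal Q=\{Q\in L^\infty:0\le Q\le100\}$, and call $Q\in\mathcal Q$ \emph{admissible} if \eqref{adm} holds. The admissible potentials form a weak-$*$ compact set, which contains $\one_{S^c}$. Let $\lambda$ be the infimum of $q[\varphi]+\int Q\varphi^2$ over admissible $Q$ and unit vectors $\varphi\in\F$. Testing with $\one_{S^c}$ and $f_0$ gives $0\le\lambda\le2a$. The embedding $\F\subset L^2$ is compact, so the infimum is attained at some pair $(Q,\varphi)$. We may take $\varphi\ge0$, and the first equation in \eqref{eqs} holds.

With this $\varphi$ fixed, define for $Q'\in\mathcal Q$ and $0\le w\in\F$
\[
\Phi(Q',w)=\int Q'\varphi^2+\int(\sigma-Q')w^2-q[w].
\]
The supremum over $w$ is $\int Q'\varphi^2$ if $Q'$ is admissible, and $+\infty$ otherwise. So $\min_{Q'}\sup_w\Phi=\int Q\varphi^2$.

The function $\Phi$ is affine and weak-$*$ continuous in $Q'$. Given $w_1,w_2$ and $\theta\in[0,1]$, put $w=(\theta w_1^2+(1-\theta)w_2^2)^{1/2}$. The Hoffmann-Ostenhof inequality $|\nabla|u||\le|\nabla u|$ for vector-valued $u$ \cite{HO} shows that $\Phi(Q',w)\ge\theta\Phi(Q',w_1)+(1-\theta)\Phi(Q',w_2)$ for all $Q'$. Ky Fan's minimax theorem \cite[Theorem 2]{Fan} states that $\min\sup=\sup\min$ for a function that is convex and lower semicontinuous in a variable ranging over a compact convex set, and concave in this generalized sense in the other variable. Hence $\int Q\varphi^2=\sup_wD(w)$, where
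\[
D(w):=\min_{Q'}\Phi(Q',w)=\int\sigma w^2-q[w]-100\int(w^2-\varphi^2)_+ .
\]
Since $D(w)\le100-99\|w\|^2-q[w]$, compactness shows that $D$ attains its supremum at some $w$. Then
\[
\int Q\varphi^2=D(w)\le\Phi(Q,w)\le\int Q\varphi^2 ,
\]
so both inequalities are equalities. The first says that $Q$ minimizes $\int Q'(\varphi^2-w^2)$ over $\mathcal Q$, which is \eqref{bang}. The second says that the nonnegative form of $H+Q-\sigma$ vanishes at $w$. This gives the second equation in \eqref{eqs}.
\end{proof}

The last lemma constructs a cutoff from $\varphi$ and $w$ by means of the ground state representation. We interpret $\log(\varphi/w)$ as $\pm\infty$ where exactly one of the two functions vanishes, and as $0$ where both do.

\begin{lemma}\label{cutoff}
Let $\chi(s)=\min\{s_+/25,1\}$ and $G=\chi(\log(\varphi/w))$. If $v\in\mathcal E$ is a unit vector, then $Gv\in\F$ and $q[Gv]\le0.65$.
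\end{lemma}

\begin{proof}
By \eqref{eqs}, both $(H+101)\varphi$ and $(H+101)w$ are nonnegative. Let $\psi_0=(H+101)^{-1}g_0$, where $g_0\in L^2$ is strictly positive. The resolvent is positivity preserving, self-adjoint, and injective, so $\psi_0>0$ a.e. For $\tau>0$ put $\psi_1=\varphi+\tau\psi_0$ and $\psi_2=w+\tau\psi_0$. Test the inequality $(H+101)\psi_i\ge0$ with $v^2/(\psi_i+\epsilon)$. After truncating $v$ and using Fatou's lemma, we obtain
\[
\|\nabla v-v\nabla\log(\psi_i+\epsilon)\|^2\le\|\nabla v\|^2+\int(V+101)\frac{\psi_i}{\psi_i+\epsilon}\,v^2 .
\]
As $\epsilon\to0$, the right side tends to $q[v]+101\le a+101$. Let $G_{\tau,\epsilon}=\chi\big(\log\frac{\psi_1+\epsilon}{\psi_2+\epsilon}\big)$. By the triangle inequality,
\[
\limsup_{\epsilon\to0}\|v\nabla G_{\tau,\epsilon}\|^2\le\frac{4(a+101)}{25^2}.
\]
Also $q[v,G_{\tau,\epsilon}^2v]\le\|Hv\|\le a$. So \eqref{IMS} gives $\limsup_{\epsilon\to0}q[G_{\tau,\epsilon}v]\le0.65$. Letting first $\epsilon\to0$ and then $\tau\to0$, we have $G_{\tau,\epsilon}v\to Gv$ in $L^2$. The claim follows from the lower semicontinuity of the closed form $q$.
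\end{proof}

\begin{proofof}{Theorem \ref{exact}}
We keep the notation of the lemmas, and put
\[
t=\|w\|,\qquad\nu=Q\varphi,\qquad A=e^{25},\qquad u=(\varphi-Aw)_+,\qquad\Omega=\{u>0\}.
\]
By \eqref{eqs}, $q[w]+\int Qw^2=\int\sigma w^2\in[0,t^2]$. By \eqref{bang}, $\varphi\le w$ wherever $Q>0$. Therefore
\begin{equation}\label{basic}
q[w]\le t^2,\quad\ \|\one_Sw\|^2\le\frac{t^2}2,\quad\ \int Q\varphi^2\le\int Qw^2\le t^2,\quad\ \|\nu\|^2\le100\,t^2 .
\end{equation}
Pairing the two equations in \eqref{eqs} with $w$ and $\varphi$ respectively gives
\begin{equation}\label{orth}
\langle(\sigma-\lambda)w,\varphi\rangle=0 .
\end{equation}

\smallskip\noindent
\textit{First step: a fixed part of $\nu$ lies below the gap.} Let $y=(w-\varphi)_+$, and test the equation $(H+Q-\lambda)(w-\varphi)=(\sigma-\lambda)w$ with $y$. On $\{y>0\}$ we have $Q=100$, so \eqref{basic} gives $\|\one_{\{y>0\}}w\|\le t/10$. Hence $99\|y\|^2\le\langle w,y\rangle\le t\|y\|/10$, and $\|100y\|\le0.11\,t$. By \eqref{bang} and \eqref{eqs},
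\[
\nu=Qw-100y=w-2\cdot\one_Sw-Hw-100y .
\]
From \eqref{S} and \eqref{basic} we have $|\langle w,f_0\rangle|\le(2^{-1/2}+\sqrt a)\,t\le0.71\,t$ and $\|(1-P)w\|^2\le t^2/b$. It follows that $\|P'w\|\ge0.7\,t$. Moreover $\|2P'\one_Sw\|\le0.1\,t$ and $\|P'Hw\|\le at$. Thus
\begin{equation}\label{low}
\|P\nu\|\ge\|P'\nu\|\ge0.4\,t .
\end{equation}

\smallskip\noindent
\textit{Second step: $\lambda$ lies below $a$ by a definite margin.} Put
\[
\gamma=\langle P\varphi,(a-H)P\varphi\rangle\in[0,a],\qquad\eta=q[(1-P)\varphi]-a\|(1-P)\varphi\|^2\ge0 .
\]
Since $(H-\lambda)\varphi=-\nu$, and $(E-a)/(E-\lambda)^2\le2/b$ for $E\ge b$, we have $\eta\le2\|\nu\|^2/b\le t^2$. The number $\Delta:=a-\lambda$ equals $\gamma-\eta-\int Q\varphi^2$. Hence
\begin{equation}\label{Delta}
\gamma-2t^2\le\Delta\le\gamma,\qquad|\Delta|\le a .
\end{equation}
Now $P\nu=(a-H)P\varphi-\Delta P\varphi$. Because $0\le a-H\le a$ on $\mathcal E$, we have $\|(a-H)P\varphi\|^2\le a\gamma$. With \eqref{low} and \eqref{Delta} this gives
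\[
0.16\,t^2\le2a\gamma+2\Delta^2\le2a\gamma+2a(\gamma+2t^2),
\]
and therefore
\begin{equation}\label{gain}
t^2\le30\,a\gamma .
\end{equation}

\smallskip\noindent
\textit{Third step: the cut costs less than this margin.} We have $0\le\varphi-u\le Aw$. By \eqref{gain}, $At\le\sqrt{30}\,Aa<1/2$, so $\|u\|\ge1/2$. On $\Omega$ we have $w<\varphi$, and hence $Q=0$. Using \eqref{eqs} and then \eqref{orth},
\begin{align*}
q[u]=q[\varphi-Aw,u]&=\lambda\|u\|^2-A\langle(\sigma-\lambda)w,u\rangle\\
&=\lambda\|u\|^2+A\langle(\sigma-\lambda)w,\varphi-u\rangle\le\lambda\|u\|^2+A^2t^2 .
\end{align*}
By \eqref{Delta} and \eqref{gain},
\[
\frac{q[u]}{\|u\|^2}\le a-\gamma+(2+4A^2)t^2\le a-\gamma\big(1-30a(2+4A^2)\big)\le a ,
\]
since $e^{50}<5.2\cdot10^{21}$ and $a\le10^{-24}$.

\smallskip\noindent
\textit{Fourth step: the other states fit outside $\Omega$.} The function $G$ of Lemma \ref{cutoff} equals $1$ on $\Omega$. It vanishes on $\{\varphi\le w\}$, and hence wherever $Q>0$. Let $v\in\mathcal E'$ be a unit vector. Applying \eqref{adm} to $Gv$ and using \eqref{S}, we get
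\[
\|Gv\|^2\le q[Gv]+2\|\one_Sv\|^2\le0.655 .
\]
Thus $(1-G)v\in\F(X\setminus\Omega)$ has norm at least $0.19$, and $q[(1-G)v]\le(\sqrt a+\sqrt{0.65})^2\le1$. So $(1-G)\mathcal E'$ is a subspace of $\F(X\setminus\Omega)$, of dimension $k-1$, on which the Rayleigh quotient is less than $b$.

Suppose that $E_2(\Omega)<b$. Then $\F(\Omega)$ contains a two-dimensional subspace on which the Rayleigh quotient is less than $b$. The two subspaces are orthogonal in $L^2$ and with respect to $q$. Their sum has dimension $k+1$, which contradicts $E_{k+1}=b$. Hence $E_2(\Omega)\ge b$.
\end{proofof}

We now take $V=0$. An inequality $\lambda_{k+1}>C_0\lambda_k$ implies \eqref{wide}. Applying the theorem on a subdomain, we obtain the following.

\begin{corollary}
Let $X$ be a diffusion space with $K(X)<\infty$. For every $\Omega\subset X$ of finite measure with discrete spectrum, and every $k$,
\[
\lambda_{k+1}(\Omega)\le\max\{K(X),C_0\}\,\lambda_k(\Omega).
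\]
In particular, if $K(X)\ge C_0$, the best constant for the first ratio is valid for all consecutive ratios.
\end{corollary}

For graphs there is a version in which only the topology is prescribed. Let $K_k(\beta,n)$ be the supremum of $E_{k+1}/E_k$, with $V=0$, over compact graphs that have a Dirichlet end, at most $\beta$ independent cycles, and at most $n$ Neumann ends.

\begin{corollary}
If $\beta+n\ge C_0$, then $K_k(\beta,n)\le K_1(\beta,n)$ for every $k$.
\end{corollary}

\begin{proof}
By Example \ref{flower} with $p=1$, we have $K_1(\beta,n)\ge C_0$. So it suffices to consider a graph in the class with $E_{k+1}/E_k>C_0$. The function $u$ of Theorem \ref{exact} is continuous, and its Rayleigh quotient is at most $E_k$ on some connected component of $\{u>0\}$. With Dirichlet conditions at its boundary, this component is again a graph in the class. Its first eigenvalue is at most $E_k$, and its second is at least $E_{k+1}$. Hence $E_{k+1}/E_k\le K_1(\beta,n)$.
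\end{proof}

\begin{remark}
It is natural to ask whether the last corollary holds for all $\beta$ and $n$. For domains in $\R^d$, the inclusion \eqref{inclusion} for every gap would, together with \cite{AB}, imply the conjecture of \cite{PPW} in all dimensions. Our proof uses \eqref{wide} in an essential way and gives no information on whether that stronger statement is true.
\end{remark}

\end{document}
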